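\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{as}[theo]{Assumption}

\begin{document}

\begin{center}
{\Large \bf Phase Transitions\\ in the Coulomb Gas Confined to a Wire}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study equal charges in a three-dimensional cylinder, with Coulomb repulsion between all pairs and a harmonic force of strength $\kappa$ towards the axis. When the diameter of the cylinder is at most one third of the mean spacing, we find the ground state for every $\kappa$. It is unique up to symmetries: the equally spaced string if $\kappa\geq 7\zeta(3)/2$, and a planar zigzag otherwise. This proves, for such wires, the second order linear--zigzag transition known from ion traps. For the Gibbs distribution with an external force we derive the local structure and the critical force at which the zigzag appears. We also prove that in a wire of any radius the string is the ground state for $\kappa\geq 6\zeta(3)$, and we give a criterion for the transition in thin wires to be continuous for general power laws.
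\end{abstract}

\section{Introduction}

Malyshev's Coulomb chain \cite{M} consists of charges on an interval which repel their nearest neighbours with the three-dimensional potential $1/r$. Its Gibbs distribution was analysed in \cite{MZ}. Turova \cite{T1} showed that it passes through several phase transitions as an external force grows, and next-nearest neighbours were added in \cite{T2} and \cite{E}. The chain stands for a Coulomb gas in space, but the charges are placed on the line by assumption. Here we let them leave the line and let all pairs interact. We ask when they line up, and what they form when they do not.

Physics has long had an answer. Simulations \cite{HS} and experiments with trapped ions \cite{BKW} show that a string of charges buckles into a zigzag when the transverse confinement is relaxed. Schiffer \cite{S} conjectured that this is a second order phase transition. The point of linear instability was computed by Dubin \cite{D}, and the Landau theory was developed in \cite{FCCM}. For faster decaying interactions, such as the dipolar one, a first order transition was predicted in \cite{CMM}. These arguments compare selected structures or expand around the string, so they do not exclude other configurations of lower energy. We know of no proof that either structure is a ground state of this model.

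The question is an instance of the crystallization problem \cite{BL}. On a line, equal spacing follows from convexity \cite{V} or from linear programming bounds \cite{CK}. In the plane the triangular lattice was treated recently in \cite{O} and \cite{MS}. The symmetry breaking in tubes proved in \cite{AJJ} concerns a different potential, which grows linearly along the tube, and does not identify a ground state. In a wire the energy is not convex, the charges can pass each other, and the ground state changes with the parameters.

We determine the ground state, among all periodic configurations, for wires whose diameter is at most one third of the spacing. We then obtain a new phase transition in the Gibbs ensemble with an external force. For thicker wires, in particular for the harmonic trap without a wall, our result is not sharp: it locates the point where the string ceases to be the ground state only within a factor $12/7$ in $\kappa$.

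The main proof adds to the energy a field of stresses which does no work on any configuration and which depends on the transverse displacements. The axial positions can then be minimized out pair by pair, and what remains is a quadratic form. This is a calibration argument, in the same general spirit as \cite{MS}. For thick wires we combine the interpolation polynomials of \cite{CK} with a transverse Gaussian kernel.

\section{Model}

We write a point of space as $(x,u)$, where $x\in\mathbb{R}$ is the axial and $u\in\mathbb{R}^2$ the transverse coordinate, and we put
\[ g(x,s)=(x^2+s)^{-1/2}. \]
Consider $N+1$ charges $Y_k=(Y_k^{\parallel},Y_k^{\perp})$ with $0=Y_0^{\parallel}<\ldots<Y_N^{\parallel}=1$ and $|Y_k^{\perp}|\leq R/N$. Their Gibbs distribution has density proportional to $e^{-U}$, where
\begin{equation}\label{U}
U=\beta\sum_{i<k}\frac{1}{|Y_k-Y_i|}+\frac{\beta\kappa N^3}{2}\sum_k|Y_k^{\perp}|^2+F\sum_kY_k^{\parallel}.
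\end{equation}
Taking $R=0$ and keeping only the pairs $k=i+1$ gives the model of \cite{T1}.

\begin{as}\label{A}
The parameters $\beta>0$, $\kappa\geq0$ and $R>0$ are fixed, and
\[ F=\beta fN\log N,\qquad 0\leq f<4,\qquad R\,(1+f/4)\leq 1/6. \]
\end{as}

The factor $\log N$ reflects the long range of the interaction. In the variables $X_k=(x_k,u_k)=NY_k$ the mean spacing is one, and $U=\beta NH_N$ with
\begin{equation}\label{HN}
H_N(X)=\sum_{i<k}g(x_k-x_i,|u_k-u_i|^2)+\frac{\kappa}{2}\sum_k|u_k|^2+\frac{f\log N}{N}\sum_kx_k .
\end{equation}
We denote the axial gaps by $d_i=x_{i+1}-x_i$.

The bulk of the wire is described by a periodic problem. Let $N$ be even (an odd period can be doubled). A \emph{periodic configuration} is a sequence $X_i=(x_i,u_i)$, $i\in\mathbb{Z}$, with $x_i\leq x_{i+1}$, $x_{i+N}=x_i+N$, $u_{i+N}=u_i$ and $|u_i|\leq R$. Its energy per period, with the divergent constant removed, is
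\begin{equation}\label{H}
H(X)=\sum_{n\geq1}\sum_{i=1}^N\Big(\frac{1}{|X_{i+n}-X_i|}-\frac1n\Big)+\frac{\kappa}{2}\sum_{i=1}^N|u_i|^2 .
\end{equation}
The inner sum is $O(n^{-3})$, because $\sum_i(x_{i+n}-x_i-n)=0$. A \emph{ground state} is a minimizer of $H$.

The \emph{zigzag} $Z_b$ of width $b$ is given by $x_i=i$ and $u_i=(-1)^i\,b\,e/2$, where $e$ is a unit vector. The \emph{string} is $Z_0$. The zigzag is in equilibrium without the help of the wall when $\kappa$ equals
\begin{equation}\label{kb}
\kappa_b=4\sum_{n\ \rm odd}(n^2+b^2)^{-3/2}.
\end{equation}
Here and below $n$ runs over positive integers. The function $b\mapsto\kappa_b$ is strictly decreasing.

\section{Results}

We use the notation $\psi(\xi)=\min(\xi^2,|\xi|)$ and
\[ \kappa_{cr}=\kappa_0=\tfrac72\,\zeta(3). \]

\begin{theo}\label{T1}
Let $R\leq1/6$ and $\kappa\geq0$. Define $b=b(\kappa,R)$ as follows.

\noindent (a) If $\kappa\geq\kappa_{cr}$, then $b=0$.

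\noindent (b) If $\kappa_{2R}<\kappa<\kappa_{cr}$, then $b$ is the solution of $\kappa_b=\kappa$.

\noindent (c) If $\kappa\leq\kappa_{2R}$, then $b=2R$.

\noindent There is an absolute constant $c>0$ such that for every even $N$ and every periodic configuration
\begin{equation}\label{main}
H(X)-H(Z_b)\geq c\,\Delta(X),
\end{equation}
where
\begin{equation}\label{Delta}
\Delta(X)=\sum_{i=1}^N\Big(\psi(d_i-1)+\big(|u_{i+1}-u_i|^2-b^2\big)^2+|u_i+u_{i+1}|^2\Big).
\end{equation}
In particular, $Z_b$ is the only ground state, up to axial translations and rotations about the axis.
\end{theo}

By scaling, the ground state with mean spacing $a\geq6R$ has width
\[ w(a)=a\,b(\kappa a^3,R/a). \]
This is a continuous function of $a$. To describe the Gibbs distribution, set
\[ \rho(x)=1+\frac f2\Big(\frac12-x\Big),\qquad 0\leq x\leq1. \]
Define $x_j^0$ by $\int_0^{x_j^0/N}\rho=j/N$, and put $a_j=x^0_{j+1}-x^0_j$.

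\begin{theo}\label{T2}
Under Assumption \ref{A}, for every $\beta>0$ the random variable
\[ \Delta_N=\sum_{j=0}^{N-1}\Big(\psi(d_j-a_j)+\big(|u_{j+1}-u_j|^2-w(a_j)^2\big)^2+|u_j+u_{j+1}|^2\Big) \]
satisfies $\mathbb{E}\Delta_N=o(N)$. Suppose in addition that $\kappa_{cr}<\kappa<8\kappa_{cr}$, and define
\[ F_{cr}(N)=4\beta\Big((\kappa/\kappa_{cr})^{1/3}-1\Big)N\log N. \]

\noindent (a) If $F\leq F_{cr}$, then $w(a_j)=0$ for all $j$, and $N^{-1}\sum_j\mathbb{E}|u_j|^2\to0$.

\noindent (b) If $F>F_{cr}$, then $w(1/\rho(x))>0$ exactly for $x<x_*=\frac12(1-F_{cr}/F)$, and
\[ \frac1N\sum_j\mathbb{E}|u_j|^2\to\frac14\int_0^{x_*}w(1/\rho(x))^2\rho(x)\,dx>0 . \]
\end{theo}

These theorems describe the following states of the wire.

1. For $\kappa\geq\kappa_{cr}$ the charges lie exactly on the axis. Thus the alignment assumed in \cite{M}, \cite{MZ} and \cite{T1} takes place at a finite strength of the confinement. This includes $\kappa=\kappa_{cr}$, where the Hessian degenerates.

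2. Below $\kappa_{cr}$ the period doubles and the rotational symmetry is broken. By (\ref{kb}),
\[ b^2=\frac{16}{93\,\zeta(5)}(\kappa_{cr}-\kappa)+O\big((\kappa_{cr}-\kappa)^2\big). \]
The $\kappa$-derivative of the ground state energy per particle is $b^2/8$. It is continuous, while the second derivative jumps, so the transition is of second order.

3. At $\kappa=\kappa_{2R}$ the zigzag reaches the wall, and the second derivative jumps again. The case $\kappa=0$ is that of a hard cylinder.

4. Under a supercritical force a zigzag on $[0,x_*)$ coexists with a string on $(x_*,1]$. As in \cite{T1}, the inverse temperature on the scale of the spacings is $\beta N$, which is why the transition is sharp for every $\beta$.

Our next result needs no wall.

\begin{theo}\label{T3}
Let $0<R\leq\infty$. If $\kappa\geq6\zeta(3)$, the string is the only ground state, up to translations. If $\kappa<\kappa_{cr}$, it is not a ground state.
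\end{theo}

For $R>1/6$ we do not settle the range $\kappa_{cr}\leq\kappa<6\zeta(3)$, nor do we prove that the zigzag is optimal. Theorem \ref{T1} does give a local statement there. Let $\kappa>\kappa_{1/3}\approx3.62$ and $b=b(\kappa,1/6)$. If $\max_i|u_i|=1/6$, then $|u_{i+1}-u_i|+|u_i+u_{i+1}|\geq1/3>b$ for some $i$. Hence, by (\ref{main}), $Z_b$ is surrounded by an energy barrier whose height does not depend on $N$.

Finally we identify what makes the transition continuous. Replace $1/r$ and $1/n$ in (\ref{H}) by $r^{-p}$ and $n^{-p}$, where $p>0$, and let $\kappa_b=4p\sum_{n\ \rm odd}(n^2+b^2)^{-p/2-1}$. Write $\zeta_o(q)=\sum_{n\ \rm odd}n^{-q}$ and
\[ \Gamma_p=(p+1)\,\zeta(p)\,\zeta_o(p+4)-(p+2)\,\zeta_o(p+2)^2, \]
with $\Gamma_p=+\infty$ for $p\leq1$.

\begin{theo}\label{T4}
(a) If $\Gamma_p>0$, there is $R_0(p)>0$ such that Theorem \ref{T1} holds for $R\leq R_0(p)$, with $\kappa_{cr}=\kappa_0$ and $c=c(p)$.

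\noindent (b) If $\Gamma_p<0$, then for every $0<R\leq\infty$ there is $\delta>0$ such that the string is not a ground state for $\kappa<\kappa_0+\delta$ and large $N$.
\end{theo}

One has $\Gamma_2>0>\Gamma_3$, and numerically the sign changes near $p=2.65$. So for dipoles the string is beaten while it is still linearly stable, in agreement with \cite{CMM}.

\begin{rem}
Theorem \ref{T1} fails for the nearest-neighbour Coulomb interaction. In that model the optimal zigzag of spacing $a$ has energy ${\rm const}-\kappa a^2/8$ per particle, as long as its width lies in $(0,2R)$. This is strictly concave in $a$, so two long stretches with different spacings have lower energy than one uniform zigzag.
\end{rem}

\section{Proof of Theorem \ref{T1}.}

Let $b=b(\kappa,R)\leq1/3$. Put $\sigma_n=b^2$ for odd $n$ and $\sigma_n=0$ for even $n$, and let
\[ r_n=(n^2+\sigma_n)^{1/2},\qquad \Lambda=r_1^{-3}\in[0.8538,\,1]. \]
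Subtracting from $g$ its tangent plane at $(n,\sigma_n)$, we define
\[ W_n(x,s)=g(x,s)-\frac1{r_n}+\frac{n(x-n)}{r_n^3}+\frac{s-\sigma_n}{2r_n^3}. \]
This function is not nonnegative, since $g$ is not jointly convex.

For later use we allow in this section any $N$-periodic gaps $d_i\geq0$, without requiring $\sum d_i=N$. Sums over $i$ and $j$ run over one period, and $\|\cdot\|$ is the corresponding $\ell^2$ norm. Write
\[ \xi_{i,n}=x_{i+n}-x_i-n,\qquad s_{i,n}=|u_{i+n}-u_i|^2,\qquad y_{i,n}=s_{i,n}-\sigma_n, \]
and $\xi_i=\xi_{i,1}$, $y_i=y_{i,1}$, $W_{i,n}=W_n(n+\xi_{i,n},s_{i,n})$. Then $s_{i,n}\leq1/9$ and $|y_{i,n}|\leq1/9$. With $v_i=(-1)^iu_i$ let
\[ S_n=\sum_i|v_{i+n}-v_i|^2,\qquad Q=\sum_{n\geq1}(-1)^{n+1}\frac{S_n}{2r_n^3}. \]
Note that $S_1=\sum_i|u_i+u_{i+1}|^2$.

We have $\sum_is_{i,n}=S_n$ for even $n$, and $\sum_is_{i,n}=4\sum_i|u_i|^2-S_n$ for odd $n$. Therefore, for every $K$,
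\begin{multline}\label{id}
\sum_{n\leq K}\sum_i\frac1{|X_{i+n}-X_i|}+\frac\kappa2\sum_i|u_i|^2+p_K\sum_i\xi_i-Nh_K\\
=\sum_{n\leq K}\sum_iW_{i,n}+Q+\frac{\kappa-\kappa_b}{2}\sum_i\Big(|u_i|^2-\frac{b^2}4\Big)+\sum_{n>K}\sum_i\frac{y_{i,n}}{2r_n^3},
\end{multline}
where
\[ h_K=\sum_{n\leq K}\frac1{r_n}+\frac{\kappa b^2}{8},\qquad p_K=\sum_{n\leq K}\frac{n^2}{r_n^3}. \]
The third term on the right of (\ref{id}) is nonnegative in each of the cases (a), (b) and (c). The last term is $O(N/K^2)$. When $\sum\xi_i=0$, the left side tends to $H(X)-H(Z_b)$ as $K\to\infty$. Hence Theorem \ref{T1} follows from the next statement.

\begin{prop}\label{P1}
There is an absolute constant $c>0$ such that for all $K\geq4$
\[ \sum_{n\leq K}\sum_iW_{i,n}+Q\geq c\,\Delta(X). \]
\end{prop}

We first minimize a single term over the axial distance. For $\sigma\geq0$ put $r_0=(1+\sigma)^{1/2}$ and
\[ W(x,s;\sigma)=g(x,s)-\frac1{r_0}+\frac{\xi}{r_0^3}+\frac{y}{2r_0^3},\qquad \xi=x-1,\quad y=s-\sigma, \]
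so that
\begin{equation}\label{scale}
W_n(x,s)=n^{-1}\,W(x/n,\,s/n^2;\,\sigma_n/n^2).
\end{equation}

\begin{lem}\label{L1}
Let $x\geq0$.

\noindent (a) If $s,\sigma\in[0,1/9]$ and $|t|\leq1/16$, then
\[ r_0^3\,W-t\xi\geq-0.2415\,y^2+0.92\,ty-0.4\,t^2. \]

\noindent (b) If $s,\sigma\in[0,1/36]$ and $|\tau|\leq1/(16r_0^3)$, then
\[ W+\tau\xi\geq-0.4\,\tau^2-2.5\,y^2\qquad\mbox{and}\qquad W\geq-\tfrac23\,y^2. \]
\end{lem}

\noindent{\bf Proof.}
Consider $\phi(x)=W+\tau\xi$ with $|\tau|\leq1/(16r_0^3)$. Let $\delta=1/8$ in case (a) and $\delta=1/16$ in case (b). We claim that $\phi$ attains its minimum in $|\xi|\leq\delta$.

With $r=(x^2+s)^{1/2}$ we have $\phi'=r_0^{-3}+\tau-x/r^3$. For $x\geq1+\delta$,
\[ \phi'\geq\tfrac{15}{16}r_0^{-3}-(1+\delta)^{-2}>0, \]
since $0.800>0.791$ in case (a) and $0.899>0.886$ in case (b). At $x=1-\delta$ the ratio $x/r^3$ is at least $1.065$ in case (a) and $1.085$ in case (b). Both exceed $17/16$, so $\phi'(1-\delta)<0$. The function $x/r^3$ is unimodal, and so the minimum of $\phi$ over $[0,1-\delta]$ is attained at an end point. Finally,
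\[ \phi(0)\geq3-2-\tfrac1{18}-\tfrac1{16}>\tfrac38y^2\geq\phi(1). \]
This proves the claim, and we may assume $|\xi|\leq\delta$.

(a) Since $r^2-r_0^2=(1+x)\xi+y$, we have the identity
\[ 2r_0^3W=(r-r_0)^2\Big(1+\frac{2r_0}r\Big)-\xi^2=m\Big(\xi+\frac y{1+x}\Big)^2-\xi^2,\qquad m=\frac{(1+x)^2(r+2r_0)}{r(r+r_0)^2}. \]
The factor $m$ decreases in $r$ and in $r_0$, so it is smallest for $s=\sigma=1/9$. In that case $(r+r_0)/(1+x)\leq1.062$ and $1+2r_0/r\geq2.79$. Hence $m\geq2.47$.

Next, $\xi+y/(1+x)=(\xi+y/2)+\epsilon$, where $|\epsilon|=|y\xi|/(2+2x)\leq|\xi|/33$. Using $(h+\epsilon)^2\geq\frac{14}{15}h^2-14\epsilon^2$ we get
\[ 2r_0^3W\geq2.3\,(\xi+y/2)^2-1.05\,\xi^2. \]
Thus $r_0^3W-t\xi\geq0.625\,\xi^2+(1.15\,y-t)\xi+0.2875\,y^2$. Minimizing over $\xi$ gives (a).

(b) By Taylor's formula in $x$,
\[ W=W(1,s;\sigma)+\eta\,\xi+\int_1^x(x-z)\,g_{xx}(z,s)\,dz,\qquad \eta=r_0^{-3}-(1+s)^{-3/2}. \]
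Here $W(1,s;\sigma)\geq0$ by convexity in $s$, and $|\eta|\leq\frac32|y|$. For $|z-1|\leq1/16$,
\[ g_{xx}(z,s)=\frac{2z^2-s}{(z^2+s)^{5/2}}\geq\frac2{z^3}\Big(1-\frac{3s}{z^2}\Big)\geq0.905\cdot\frac2{z^3}. \]
So the integral is at least $0.905\,\xi^2/x\geq0.85\,\xi^2$, and
\[ W+\tau\xi\geq-(\tau+\eta)^2/3.4. \]
The choice $\tau=0$ gives the second inequality. The first follows from $(\tau+\eta)^2\leq3.4\,(0.4\,\tau^2+\eta^2/0.9)$. \hfill$\Box$

\medskip
The form $Q$ controls how fast the variables $y_i$ can vary.

\begin{lem}\label{L2}
One has
\begin{gather}
Q\geq(\Lambda/2-0.158)\,S_1,\label{Q}\\
\sum_i(y_{i+1}-y_i)^2+\sum_iy_{i,2}^2\leq\tfrac49\,S_2,\label{grad}\\
\sum_iy_{i,n}^2\leq\begin{cases}n^2S_2/36,& n\mbox{ even},\\ 2\|y\|^2+2(n-1)^2S_2/9,& n\mbox{ odd}.\end{cases}\label{yn}
\end{gather}
\end{lem}

\noindent{\bf Proof.}
For $0<q<1$,
\begin{multline}\label{lap}
\sum_{n\geq1}(-1)^{n+1}q^n(1-\cos nk)=\frac{q(1-q)(1-\cos k)}{(1+q)(1+2q\cos k+q^2)}\\
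\geq(1-\cos k)\,\frac{q(1-q)}{(1+q)^3}=(1-\cos k)\sum_{n\geq1}(-1)^{n+1}n^2q^n.
\end{multline}
We write $n^{-3}=\frac12\int_0^1q^{n-1}\log^2q\,dq$ and integrate (\ref{lap}), using Abel summation on the right. This gives
\[ \sum_n(-1)^{n+1}n^{-3}(1-\cos nk)\geq(1-\cos k)\log2. \]
By Parseval's identity, $Q\geq\frac12S_1\log2$ when $b=0$.

For $b>0$ only the odd terms change. By the triangle inequality $S_{mn}\leq m^2S_n$, and also $n^{-3}-r_n^{-3}\leq\frac32b^2n^{-5}$. Therefore
\[ Q\geq\Big(\frac{\log2}2-\frac{1-\Lambda}2-\frac{\zeta_o(3)-1}{12}\Big)S_1, \]
and (\ref{Q}) follows.

Let $e_i=u_{i+1}-u_i$. Then $y_{i+1}-y_i=(e_{i+1}+e_i)\cdot(e_{i+1}-e_i)$, where
\[ |e_{i+1}+e_i|^2=s_{i,2}=y_{i,2},\qquad |e_{i+1}-e_i|^2=2|e_i|^2+2|e_{i+1}|^2-s_{i,2}\leq\tfrac49-s_{i,2}. \]
This yields (\ref{grad}).

For even $n$ we have $\sum_iy_{i,n}^2\leq S_n/9\leq n^2S_2/36$. For odd $n$,
\[ |y_{i,n}-y_i|=\big||v_i+v_{i+n}|^2-|v_i+v_{i+1}|^2\big|\leq\tfrac23\,|v_{i+n}-v_{i+1}|, \]
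and $S_{n-1}\leq(n-1)^2S_2/4$. This yields (\ref{yn}). \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{P1}.}
To each pair $(i,i+n)$ with $n=2,3,4$ we attach the stress
\[ \tau_{i,n}=\frac{\Lambda\,\Sigma_{i,n}}{2n^3},\qquad \Sigma_{i,n}=y_i+\ldots+y_{i+n-1}. \]
Let $\Lambda t_j=\sum_{n=2}^4\sum_{i=j-n+1}^{j}\tau_{i,n}$ be the total stress across the gap $j$. Since $\xi_{i,n}=\xi_i+\ldots+\xi_{i+n-1}$, we have the identity
\begin{equation}\label{null}
\sum_{n=2}^4\sum_i\tau_{i,n}\,\xi_{i,n}-\Lambda\sum_jt_j\,\xi_j=0 .
\end{equation}
Moreover,
\[ n^2|\tau_{i,n}|\leq\frac{\Lambda}{18},\qquad |t_j|\leq\frac1{18}\Big(\frac12+\frac13+\frac14\Big)<\frac1{16}. \]
So we may add (\ref{null}) to the sum of the $W_{i,n}$ and apply Lemma \ref{L1} to every term, through (\ref{scale}). Put $\varepsilon_n=2.5\,n^{-5}$ for $n=2,3,4$ and $\varepsilon_n=\frac23n^{-5}$ for $n\geq5$. Using $\Lambda^2\leq\Lambda$ we obtain
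\begin{equation}\label{step}
\sum_{n\leq K}\sum_iW_{i,n}\geq\Lambda\,\mathcal{F}(y)-\sum_{n\geq2}\varepsilon_n\sum_iy_{i,n}^2,
\end{equation}
where
\[ \mathcal{F}(y)=\sum_j\big(-0.2415\,y_j^2+0.92\,t_jy_j-0.4\,t_j^2\big)-0.1\sum_{n=2}^4\sum_i\frac{\Sigma_{i,n}^2}{n^3}. \]
The axial positions no longer appear on the right of (\ref{step}).

The quadratic form $\mathcal{F}$ is translation invariant. With $\theta=\sin^2(k/2)$ define
\[ D=\sum_{n=2}^4\frac{\sin^2(nk/2)}{n^3\sin^2(k/2)}=\frac{13}{12}-E,\qquad E=\frac{95}{36}\,\theta-\frac{70}{27}\,\theta^2+\theta^3. \]
In Fourier variables $\hat t=D\hat y/2$. Hence the symbol of $\mathcal{F}$ is
\[ -0.2415+0.36\,D-0.1\,D^2\geq0.031-0.144\,E-0.1\,E^2. \]
Since $0\leq E\leq\theta(2.64-1.59\,\theta)$ and $\theta^3\leq\theta^2$,
\[ 0.144\,E+0.1\,E^2\leq\theta\,(0.381+0.468\,\theta-0.586\,\theta^2)\leq\theta/2. \]
The form $\sum_i(y_{i+1}-y_i)^2$ has symbol $4\theta$, and therefore
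\begin{equation}\label{F}
\mathcal{F}(y)\geq0.031\,\|y\|^2-\frac18\sum_i(y_{i+1}-y_i)^2 .
\end{equation}

It remains to collect the negative terms. By (\ref{yn}), with $\zeta_o(3)<1.0518$, $\zeta_o(5)<1.00453$ and $\zeta(3)<1.2021$,
\begin{equation}\label{tail}
\sum_{n\geq3}\varepsilon_n\sum_iy_{i,n}^2\leq0.0212\,\|y\|^2+0.0127\,S_2 .
\end{equation}
(The contributions to the last coefficient from $n=3$, $n=4$, odd $n\geq5$ and even $n\geq6$ are at most $0.00915$, $0.00109$, $0.0022$ and $0.0002$.) As $\varepsilon_2<\Lambda/8$, inequality (\ref{grad}) bounds the gradient term and the term $n=2$ together:
\[ \frac\Lambda8\sum_i(y_{i+1}-y_i)^2+\varepsilon_2\sum_iy_{i,2}^2\leq\frac{\Lambda}{18}\,S_2 . \]
Combining this with (\ref{step}), (\ref{F}), (\ref{tail}), (\ref{Q}) and $S_2\leq4S_1$, we get
\begin{equation}\label{pos}
\begin{split}
\sum_{n\leq K}\sum_iW_{i,n}+Q&\geq(0.031\,\Lambda-0.0212)\,\|y\|^2+\Big(\frac{5\Lambda}{18}-0.2088\Big)S_1\\
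&\geq0.005\,\|y\|^2+0.028\,S_1 .
\end{split}
\end{equation}

To control the gaps we apply Lemma \ref{L1}(a) once more, now with $t=\frac1{16}\,{\rm sign}(\xi_i)\min(1,|\xi_i|)$. This gives $W_{i,1}\geq\Lambda(0.03\,\psi(\xi_i)-0.28\,y_i^2)$. Since $W_{i,n}\geq-\varepsilon_ny_{i,n}^2$ for $n\geq2$ and $Q\geq0$, the left side of (\ref{pos}) is also at least
\[ 0.025\sum_i\psi(\xi_i)-C(\|y\|^2+S_1) \]
with an absolute constant $C$. A convex combination of the two bounds proves the Proposition, and with it Theorem \ref{T1}. \hfill$\Box$

\section{Proof of Theorem \ref{T2}.}

Let $X^0$ be the configuration with axial coordinates $x_j^0$ and $u_j=(-1)^jw(a_j)e/2$, where $a_N=a_{N-1}$. Put $\rho_j=\rho(x_j^0/N)$. Since $(\rho^2)'=-f\rho$,
\begin{equation}\label{rho}
\rho_j^2=(1+f/4)^2-fj/N,\qquad a_j=1/\rho_j+O(1/N).
\end{equation}
The $a_j$ lie in a fixed compact subset of $(0,\infty)$, and $R/a_j\leq1/6$.

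\begin{prop}\label{P2}
There is $c>0$ such that, uniformly over all configurations,
\[ H_N(X)-H_N(X^0)\geq c\,\Delta_N(X)-o(N). \]
\end{prop}

\noindent{\bf Proof.}
Fix $K\geq4$ and $\ell$. We shall let $N\to\infty$, then $\ell\to\infty$, and then $K\to\infty$. Constants written $C_K$ may depend on $K$, while $c$ and $C$ depend on neither $K$ nor $\ell$.

\subsection*{Close pairs.}
Let $h_K(a)$ and $p_K(a)$ be the quantities of (\ref{id}) for spacing $a$. That is,
\[ h_K(a)=\sum_{n\leq K}\frac1{r_n(a)}+\frac{\kappa\,w(a)^2}8,\qquad p_K(a)=\sum_{n\leq K}\frac{n^2a}{r_n(a)^3}, \]
where $r_n(a)^2=n^2a^2+w(a)^2$ for odd $n$ and $r_n(a)=na$ for even $n$. Both are continuous in $a$.

Cut the particles into consecutive blocks of size $\ell$ (the last one may be shorter). In each block let $a$ be its first $a_j$. Close the block into a periodic sequence of even period by adding $K$ or $K+1$ particles on the axis, with all new gaps equal to $a$. Every new pair at label distance at most $K$ has axial distance at least $a$, so the new terms contribute at most $C_K$. We apply (\ref{id}) and Proposition \ref{P1}, rescaled by $a$, and sum over the blocks.

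Within a block we may replace $a$ by $a_j$. By uniform continuity and $\sum d_j=N$, this costs $o(N)$ in total. For a gap between two blocks we use $p_K(a_j)(d_j-a_j)\geq c\,\psi(d_j-a_j)-C_K$. The result is
\begin{multline}\label{near}
\sum_{0<k-i\leq K}\frac1{|X_k-X_i|}+\frac\kappa2\sum_k|u_k|^2+\sum_jp_K(a_j)(d_j-a_j)\\
\geq\sum_jh_K(a_j)+c\,\Delta_N-N\Big(\frac{C_K}\ell+\frac C{K^2}\Big)-o(N).
\end{multline}
For $X=X^0$ the left side of (\ref{near}) equals $\sum_jh_K(a_j)+o(N)$.

\subsection*{Distant pairs.}
Write $x_{ik}=x_k-x_i$ and $x^0_{ik}=x^0_k-x^0_i$. For $k-i>K$ let $P_{ik}=(x^0_{ik})^{-2}+P'_{ik}$, with $P'_{ik}\geq0$ to be chosen. We have $|X_k-X_i|\leq x_{ik}+2R$, and hence $|X_k-X_i|^{-1}+P_{ik}x_{ik}\geq2\sqrt{P_{ik}}-2RP_{ik}$. Using $\sqrt{1+t}\geq1+t/2-t^2/8$ for $t\geq0$, we derive
\begin{equation}\label{far}
\frac1{|X_k-X_i|}+P_{ik}(x_{ik}-x_{ik}^0)\geq\frac1{x_{ik}^0}-2RP_{ik}-\frac14(P'_{ik})^2(x^0_{ik})^3 .
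\end{equation}
For $X=X^0$ the left side of (\ref{far}) is at most $1/x^0_{ik}$.

Let $J_j$ and $J'_j$ be the sums of $(x^0_{ik})^{-2}$ and of $P'_{ik}$, respectively, over the pairs with $i\leq j<k$ and $k-i>K$. Then
\[ \sum_{k-i>K}P_{ik}(x_{ik}-x^0_{ik})=\sum_j(J_j+J_j')(d_j-a_j). \]
By (\ref{rho}) and $\sum_j(d_j-a_j)=0$, the external force contributes
\[ \frac{f\log N}N\sum_k(x_k-x_k^0)=\sum_j(\rho_j^2\log N+M)(d_j-a_j) \]
for any constant $M$. We shall choose $P'$ so that $J'_j$ nearly cancels
\[ G_j=\rho_j^2\log N+M-p_K(a_j)-J_j . \]

Let $m_j=\min(j+1,N-j)$. The gap $j$ is covered by $n$ pairs with $k-i=n$ if $n\leq m_j$, and by at most $m_j$ such pairs otherwise. For each of them $(x_{ik}^0)^{-2}=\rho_j^2n^{-2}(1+O(n/N))$. Hence $|J_j-\rho_j^2\log m_j|\leq C_K$, and we can fix $M=M(K)$ so that
\begin{equation}\label{G}
0\leq G_j\leq C_K\big(1+\log(N/m_j)\big).
\end{equation}
Furthermore,
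\[ J_j-J_{j-1}=\sum_{k>j+K}(x_{jk}^0)^{-2}-\sum_{i<j-K}(x^0_{ij})^{-2}=O\Big(\frac{\log N}N+\frac1{m_j}\Big), \]
as one sees by pairing the terms $k=j+n$ and $i=j-n$. It follows that
\begin{equation}\label{slow}
G_{j'}-G_j\to0\quad\mbox{uniformly for }m_j\geq N^{3/4},\ |j'-j|\leq N^{1/2}.
\end{equation}

Let $I$ be the set of integers in $(N^{1/4},N^{1/2}]$, and let $L=\sum_{n\in I}1/n\sim\frac14\log N$. Define
\[ P'_{ik}=\frac{\min_{i\leq j<k}G_j}{(k-i)^2L}\quad\mbox{if }k-i\in I,\qquad P'_{ik}=0\quad\mbox{otherwise}. \]
Then $J_j'\leq G_j$, and $\sum_j(G_j-J_j')=o(N)$ by (\ref{G}) and (\ref{slow}). Since $d_j\geq0$, this gives
\[ \sum_j(G_j-J'_j)(d_j-a_j)\geq-o(N). \]
By (\ref{G}), the two error terms in (\ref{far}) sum to at most
\[ \frac{CN}K+\frac{C}{N^{1/4}}\sum_jG_j+\frac CL\sum_jG_j^2=\frac{CN}K+o(N). \]
Adding (\ref{near}), the inequalities (\ref{far}) and the force term, we arrive at
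\[ H_N(X)-H_N(X^0)\geq c\,\Delta_N-N\Big(\frac{C_K}{\ell}+\frac CK\Big)-o(N). \]
This proves the Proposition. \hfill$\Box$

\subsection*{Gibbs distribution.}
Consider the configurations in which every particle is within $N^{-3}$ of its place in $X^0$. They have energy at most $H_N(X^0)+1$ for large $N$, and their volume is at least $e^{-CN\log N}$. The whole configuration space has volume at most $e^{CN\log N}$. By Proposition \ref{P2}, for every $\varepsilon>0$ and large $N$,
\[ \mathbb{P}\{\Delta_N>\varepsilon N\}\leq\exp\big(-\beta c\,\varepsilon N^2/2+2CN\log N\big). \]
Since $\Delta_N\leq CN$ always, we get $\mathbb{E}\Delta_N=o(N)$.

The identity $2u_j=(u_j+u_{j+1})-(u_{j+1}-u_j)$ gives
\[ \sum_{j<N}\big||u_j|^2-w(a_j)^2/4\big|\leq C\sqrt{N\Delta_N}. \]
Finally, $w(a)>0$ if and only if $\kappa a^3<\kappa_{cr}$. Thus $w(1/\rho(x))>0$ if and only if $\rho(x)>(\kappa/\kappa_{cr})^{1/3}$. Statements (a) and (b) follow from the formula for $\rho$. \hfill$\Box$

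\section{Proof of Theorems \ref{T3} and \ref{T4}.}

\subsection*{Wire of any radius.}
If $\kappa<\kappa_{cr}$, then $H(Z_b)-H(Z_0)=N(\kappa-\kappa_{cr})b^2/8+O(Nb^4)$ is negative for small $b>0$. It remains to treat $\kappa\geq6\zeta(3)$.

For $t>0$ put $\mathcal{G}_t(X)=\sum_{n\geq1}\sum_{i=1}^Ne^{-t^2|X_{i+n}-X_i|^2}$. Then
\begin{equation}\label{gauss}
H(X)-H(Z_0)=\frac2{\sqrt\pi}\int_0^\infty\big(\mathcal{G}_t(X)-\mathcal{G}_t(Z_0)\big)\,dt+\frac\kappa2\sum_i|u_i|^2 .
\end{equation}
The interchange of sum and integral is justified by Taylor's formula: for $n\geq2N$ the $n$-th term of the difference is $O(t^2e^{-t^2n^2/8})$.

Let $\Theta(x)=\sum_{m\in\mathbb{Z}}e^{-t^2(x+mN)^2}$, and regard it as a function of $\gamma=\cos(2\pi x/N)$. By Poisson summation and the Jacobi triple product,
\[ \Theta={\rm const}\cdot\prod_{m\geq1}\big((1-q^{2m-1})^2+2q^{2m-1}(1+\gamma)\big),\qquad q=e^{-\pi^2/(tN)^2}. \]
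So all derivatives of $\Theta$ in $\gamma$ are nonnegative on $[-1,1]$.

Following \cite{CK}, let $h$ be the polynomial in $\gamma$ of degree at most $N-2$ which interpolates $\Theta$ at the nodes $\gamma_l=-\cos(2\pi l/N)$, $0\leq l<N/2$. The node $\gamma_0=-1$ is simple and the others are double. The remainder formula gives $h\leq\Theta$. As functions of $x$, $h$ and $\Theta$ have the same values and first derivatives at $x=1,\ldots,N-1$.

The Fourier coefficients $h_k$ of $h$ are nonnegative. Indeed, by Newton's formula $h$ is a nonnegative combination of $1$ and of products
\[ (\gamma-\gamma_0)\prod_{j=1}^l(\gamma-\gamma_j)\prod_{j=1}^{l'}(\gamma-\gamma_j),\qquad l,l'<N/2. \]
With $z=e^{2\pi ix/N}$, such a product is a positive multiple of $z^{-l-l'-1}\Pi_l(z)\Pi_{l'}(z)$, where $\Pi_l(z)=\prod_{|j|\leq l}(1+ze^{2\pi ij/N})$. By the $q$-binomial theorem the coefficient of $z^k$ in $\Pi_l$ is
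\[ \prod_{j=1}^k\frac{\sin(\pi(2l+2-j)/N)}{\sin(\pi j/N)}>0. \]

Up to a constant, $\mathcal{G}_t(X)=\frac12\sum_{i\neq j}\Theta(x_i-x_j)e^{-t^2|u_i-u_j|^2}$, with $1\leq i,j\leq N$. Replacing $\Theta$ by $h$ does not increase this sum, and does not change it for the string. The Gaussian kernel is positive definite, so
\[ \sum_{i,j}h(x_i-x_j)e^{-t^2|u_i-u_j|^2}\geq h_0\sum_{i,j}e^{-t^2|u_i-u_j|^2}\geq h_0\Big(N^2-2Nt^2\sum_i|u_i|^2\Big), \]
with equality for the string. Hence
\begin{equation}\label{LP}
\mathcal{G}_t(X)-\mathcal{G}_t(Z_0)\geq-t^2Nh_0\sum_i|u_i|^2 .
\end{equation}

Now we compute $Nh_0=\sum_{j=0}^{N-1}h(j)$. The trigonometric polynomial $(h(x)\sin(2\pi x/N))'$ has mean zero and degree less than $N$. So its values at $0,\ldots,N-1$ sum to zero, which determines $h(0)$. With $\varphi_n=2\pi n/N$ we find
\[ Nh_0=2\sum_{n\geq1}\Big(1-\cos\varphi_n+2t^2n^2\,\frac{\sin\varphi_n}{\varphi_n}\Big)e^{-t^2n^2}, \]
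and consequently
\[ \frac2{\sqrt\pi}\int_0^\infty t^2Nh_0\,dt=\sum_{n\geq1}\frac1{n^3}\Big(1-\cos\varphi_n+\frac{3\sin\varphi_n}{\varphi_n}\Big)<3\zeta(3). \]
Here we used $3\sin\varphi<\varphi(2+\cos\varphi)$ for $\varphi>0$. This holds because the derivative of $\varphi-3\sin\varphi/(2+\cos\varphi)$ is $(1-\cos\varphi)^2/(2+\cos\varphi)^2$.

By (\ref{gauss}) and (\ref{LP}), $H(X)>H(Z_0)$ unless all $u_i$ vanish. On the axis, strict convexity of $1/x$ shows that only equal spacing is optimal. Theorem \ref{T3} is proved. \hfill$\Box$

\subsection*{Power laws.}
Now let $g=(x^2+s)^{-p/2}$. Define $W$, $W_n$ and $Q$ as before from the tangent planes of this $g$. Then the analogue of (\ref{id}) holds, and $W_n(x,s)=n^{-p}W(x/n,s/n^2;\sigma_n/n^2)$. Set
\[ A_1=\frac{p(p+1)}2,\qquad A_2=\frac{p(p+2)}2,\qquad A_3=\frac{p(p+2)}8, \]
and let $\chi_n=1$ for odd $n$ and $\chi_n=0$ for even $n$.

(a) Integrating (\ref{lap}) against the positive measure with moments $n^{-p-2}$, we get $Q\geq c_pS_1$ for small $b$, as in Lemma \ref{L2}. The proof of that lemma also gives
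\begin{equation}\label{small}
\sum_i(y_{i+1}-y_i)^2\leq CR^2S_1,\qquad \sum_i(y_{i,n}-\chi_ny_i)^2\leq CR^2n^2S_1 .
\end{equation}
As $R,\tau\to0$, the minimum point of $W+\tau\xi$ tends to $x=1$. Near that point $W=A_1\xi^2+A_2\xi y+A_3y^2+o(\xi^2+y^2)$. Hence, for all $x\geq0$,
\begin{equation}\label{pw}
W+\tau\xi\geq A_3y^2-\frac{(\tau+A_2y)^2}{4A_1}-o(1)(\tau^2+y^2).
\end{equation}

Fix $K$, and let
\[ \zeta_1=\sum_{n\leq K}n^{-p},\qquad \zeta_2=\sum_{n\leq K}\chi_nn^{-p-2},\qquad \zeta_3=\sum_{n\leq K}\chi_nn^{-p-4},\qquad \mu=A_2\zeta_2/\zeta_1. \]
To the pair $(i,i+n)$, $2\leq n\leq K$, attach the stress $n^{-p-1}(\mu-A_2\chi_nn^{-2})\,y_i$. Compensate it on the gaps as in (\ref{null}). For constant $y$ the compensating stress is $(\mu-A_2)y$, by the choice of $\mu$.

Apply (\ref{pw}) to every term with $n\leq K$. In the resulting quadratic form replace $y_{i,n}$ by $\chi_ny_i$, and the compensating stress on the gap $j$ by $(\mu-A_2)y_j$. By (\ref{small}), this changes the form by at most $\varepsilon\|y\|^2+C_{K,\varepsilon}R^2S_1$, for any $\varepsilon>0$. What is left is
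\[ \Big(A_3\zeta_3-\frac{A_2^2\zeta_2^2}{4A_1\zeta_1}-o(1)\Big)\|y\|^2 . \]
As $K\to\infty$, the difference of the first two terms in the bracket has a positive limit exactly when $\Gamma_p>0$.

By (\ref{pw}) with $\tau=0$ and by (\ref{small}), the terms with $n>K$ contribute at least $-CK^{-p-3}\|y\|^2-CR^2S_1$. We choose $K$ large, then $\varepsilon$ small, and then $R$ small. This gives the analogue of (\ref{pos}). The gaps are controlled as in Section 4, by (\ref{pw}) with $\tau$ a small negative multiple of ${\rm sign}(\xi_i)\min(1,|\xi_i|)$.

(b) Here $p>1$. At $\kappa=\kappa_0$ the zigzag with spacing $1+\xi$ and squared width $y$ has, relative to the string, energy per particle
\[ -p\,\zeta(p)\,\xi+A_1\zeta(p)\,\xi^2+A_2\zeta_o(p+2)\,\xi y+A_3\zeta_o(p+4)\,y^2+O(|\xi|^3+y^3). \]
If $\Gamma_p<0$, we can fix small $\xi<0<y<4R^2$ for which the terms after the first have a negative sum $-\omega$.

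Put $\varepsilon N$ consecutive particles in this zigzag, and the rest on the axis with spacing $1-\varepsilon\xi/(1-\varepsilon)$. The linear terms cancel, and the two interfaces cost $o(N)$ because $p>1$. The energy relative to the string is therefore $N(-\varepsilon\omega+O(\varepsilon^2))+o(N)$. For small $\varepsilon$ and large $N$ it is negative, and it stays negative for $\kappa<\kappa_0+\delta$ with some $\delta>0$ independent of $N$. Theorem \ref{T4} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AJJ} M. Aizenman, S. Jansen and P. Jung, Symmetry breaking in quasi-1D Coulomb systems. Ann. Henri Poincar\'e 11 (2010), 1453--1485.

\bibitem{BKW} G. Birkl, S. Kassner and H. Walther, Multiple-shell structures of laser-cooled $^{24}$Mg$^+$ ions in a quadrupole storage ring. Nature 357 (1992), 310--313.

\bibitem{BL} X. Blanc and M. Lewin, The crystallization conjecture: a review. EMS Surv. Math. Sci. 2 (2015), 255--306.

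\bibitem{CMM} F. Cartarius, G. Morigi and A. Minguzzi, Structural transitions of nearly second order in classical dipolar gases. arXiv:1405.6685.

\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres. J. Amer. Math. Soc. 20 (2007), 99--148.

\bibitem{D} D. H. E. Dubin, Theory of structural phase transitions in a trapped Coulomb crystal. Phys. Rev. Lett. 71 (1993), 2753.

\bibitem{E} H. Ekstr\"om, A central limit theorem and exponential correlation decay for the Coulomb chain. arXiv:2404.14884.

\bibitem{FCCM} S. Fishman, G. De Chiara, T. Calarco and G. Morigi, Structural phase transitions in low-dimensional ion crystals. Phys. Rev. B 77 (2008), 064111.

\bibitem{HS} R. W. Hasse and J. P. Schiffer, The structure of the cylindrically confined Coulomb lattice. Ann. Physics 203 (1990), 419--448.

\bibitem{M} V. A. Malyshev, Phase transitions in the one-dimensional Coulomb medium. Probl. Inf. Transm. 51 (2015), 31--36.

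\bibitem{MZ} V. A. Malyshev and A. A. Zamyatin, One-dimensional Coulomb multiparticle systems. Adv. Math. Phys. (2015).

\bibitem{MS} C. B. Muratov and T. M. Simon, Wigner crystallization in the plane. arXiv:2612.00414.

\bibitem{O} OpenAI, Universal optimality of the triangular lattice. Preprint (2026), github.com/openai/math.

\bibitem{S} J. P. Schiffer, Phase transitions in anisotropically confined ionic crystals. Phys. Rev. Lett. 70 (1993), 818.

\bibitem{T1} T. S. Turova, Phase transitions in the one-dimensional Coulomb gas ensembles. Ann. Appl. Probab. 28 (2018).

\bibitem{T2} T. S. Turova, Antiferromagnetic covariance structure of Coulomb chain. arXiv:2304.06500.

\bibitem{V} W. J. Ventevogel, On the configuration of a one-dimensional system of interacting particles with minimum potential energy per particle. Physica A 92 (1978), 343--361.

\end{thebibliography}

\end{document}
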